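\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Windability and $b$-Matchings: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Lu and Zhang characterized the windable symmetric functions by linear equations. From this they derived fully polynomial-time randomized approximation schemes (FPRAS) for counting $b$-matchings with $b\le 7$ and $b$-edge-covers with $b\le 2$, with or without edge weights. We give short proofs of both results. The characterization follows from one identity for weight enumerators. The approximation schemes follow, for every $b$ and on all graphs, from an induction on edges that turns a coupling step of Chen and Gu into a Poincar\'e inequality. The second proof needs no canonical paths, spectral independence or case analysis in $b$.
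\end{abstract}

\section{Introduction}

To count approximately by Markov chain Monte Carlo, one builds a chain with the right stationary distribution and shows that it converges in polynomial time. Jerrum and Sinclair~\cite{JS89} did this for matchings by routing canonical paths along alternating paths and cycles. McQuillan~\cite{McQ13} found a condition on the vertex constraints, called windability, under which such a routing can be assembled from local pieces.

Huang, Lu and Zhang~\cite{HLZ16} proved two main results in this framework. The first, their Theorem~7, says that a symmetric function is windable exactly when certain triangular linear systems have nonnegative solutions. Its proof symmetrizes over permutations and identifies the resulting orbits, treating even and odd arities in turn. The second is an FPRAS for $b$-matchings with $b\le7$ and for $b$-edge-covers with $b\le2$. It combines the characterization with McQuillan's flow analysis, a hypergeometric identity and six numerical cases. Windability fails for larger $b$.

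Later work removed the restriction on $b$. Chen and Gu~\cite{CG24} handled bounded-degree graphs by a recursive coupling inspired by~\cite{CZ23}. For small edge weights one can use the trickle-down criterion of~\cite{CCCYZ25}, which has a short Bochner-type proof~\cite{GJM26}. Chen, Chen and Zhang~\cite{CCZ26} covered all simple graphs and any fixed edge weight. They combine the Chen--Gu coupling with local variance estimates, a Schur complement and a comparison theorem for field dynamics. Miao and Yin~\cite{MY26} obtained near-linear mixing times. These running times are much better than ours, and our contribution is the simplicity of the proofs.

We reprove both results of~\cite{HLZ16}, by independent arguments. For the characterization (Theorem~\ref{thm:char}), we observe that the weight enumerator of a function of arity $m$ can be read off from $\lfloor m/2\rfloor+1$ partial sums of any decomposition of it. A decomposition can therefore be replaced by its averages, and no orbits or parity cases arise. The reduction to pinnings and the easy direction are as in~\cite{McQ13,HLZ16}. The coefficients of our polynomials $P_j$ appear in Dyer, Heinrich, Jerrum and M\"uller~\cite{DHJM21}, who obtained them by rescaling the equations of~\cite{HLZ16}.

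For the approximation schemes (Theorems~\ref{thm:match} and~\ref{thm:cover}), we replace the degree constraints by polynomially small penalties. Shifting the constraint at one vertex then changes every probability by at most a polynomial factor. Our key lemma says that such a shift changes the mean of any function by at most a polynomial times its mean gradient. This statement is preserved by one step of the Chen--Gu coupling, so it follows by induction without any congestion count. The law of total variance then gives rapid mixing.

Three ideas in this second proof come from elsewhere. The coupling step, Lemma~\ref{lem:couple}, is due to Chen and Gu, and we include its proof. Bounding a variance edge by edge, by transporting one conditional distribution to another, is the strategy of Chen, Feng, Ju, Miao, Yin and Zhang~\cite{CFJ25}, who carry it out with explicit flows. Softening hard constraints is a common device; see~\cite{CL26} for a recent use. The only results we use without proof are Hoeffding's inequality and the textbook bound on mixing time stated below.

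\section{Preliminaries}

\paragraph{Holant Problems.}
Graphs $(V,E)$ are finite and loopless, parallel edges are allowed, and $N=|E|$. We identify a set of edges with its indicator $\sigma\in\{0,1\}^E$ and write $d_v(\sigma)$ for its degree at $v$. An \emph{instance} $\Lambda$ consists of a graph, a weight $\lambda_e>0$ for each edge, and a function $f_v:\mathbb{Z}_{\ge0}\to\mathbb{R}_{>0}$ for each vertex. Put
\[
 w_\Lambda(\sigma)=\prod_{e\in E}\lambda_e^{\sigma_e}\prod_{v\in V}f_v(d_v(\sigma)),\qquad
 Z(\Lambda)=\sum_\sigma w_\Lambda(\sigma),\qquad
 \mu_\Lambda(\sigma)=\frac{w_\Lambda(\sigma)}{Z(\Lambda)}.
\]
We write $\E_\Lambda$ and $\Var_\Lambda$ for mean and variance under $\mu_\Lambda$. An \emph{$\eps$-approximation} of $Z\ge0$, for $0<\eps<1$, is a random number that lies in $[e^{-\eps}Z,e^{\eps}Z]$ with probability at least $3/4$. An FPRAS computes one in time polynomial in the input size and $1/\eps$. Numerical inputs are rational.

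\paragraph{Symmetric Functions.}
A function $F$ on $\{0,1\}^m$ is \emph{symmetric} if $F(z)$ depends only on the Hamming weight $|z|$. We then list its values as $[F_0,\dots,F_m]$. A \emph{pinning} of $F$ is obtained by fixing some of its arguments. We write $\bar z$ for the complement of $z$, and $z\oplus S$ for $z$ with the coordinates in $S$ flipped.

\paragraph{Windable Functions.}
Let $\calM(K)$ be the set of partitions of a finite set $K$ into pairs and at most one singleton. For $x,y\in\{0,1\}^J$ let $K(x,y)=\{i\in J: x_i\ne y_i\}$.

\begin{definition}[\cite{McQ13}, in the form used in \cite{HLZ16}]\label{def:wind}
A function $F:\{0,1\}^J\to\mathbb{R}_{\ge0}$ is \textbf{windable} if there are numbers $B(x,y,M)\ge0$, for $x,y\in\{0,1\}^J$ and $M\in\calM(K(x,y))$, such that
\[
 F(x)F(y)=\sum_M B(x,y,M)
 \qquad\text{and}\qquad
 B(x\oplus S,y\oplus S,M)=B(x,y,M)\ \text{ for all } S\in M .
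\]
\end{definition}

\paragraph{Markov Chains.}
Let $P$ be a finite Markov chain that is reversible with respect to a positive distribution $\mu$ and has $P(\sigma,\sigma)\ge1/2$. Suppose that, for some $\gamma>0$ and all real functions $\phi$,
\[
 \mathcal{E}(\phi):=\frac12\sum_{\sigma,\tau}\mu(\sigma)P(\sigma,\tau)\bigl(\phi(\sigma)-\phi(\tau)\bigr)^2\ \ge\ \gamma\,\Var_\mu\phi .
\]
Then, from any initial state, the chain is within total variation distance $\eta$ of $\mu$ after $\lceil\gamma^{-1}\ln(1/(\eta\min_\sigma\mu(\sigma)))\rceil$ steps~\cite[Theorem~12.4 and Chapter~13]{LP17}.

\section{Windability for Symmetric Functions}

Fix an arity $m$ and let $n=\lfloor m/2\rfloor$. In this section $z$ ranges over $\{0,1\}^m$ and $M$ over $\calM([m])$. Call a real function $D(z,M)$ \emph{invariant} if $D(z\oplus S,M)=D(z,M)$ for all $S\in M$, and put
\[
 H_D(z)=\sum_M D(z,M).
\]
A \emph{2-decomposition} of a function $H$ is an invariant $D\ge0$ with $H_D=H$.

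A pair in $M$ is \emph{split} by $z$ if its two coordinates have different values. Let $k(z,M)\in\{0,\dots,n\}$ be the number of split pairs. The matrix $\bA_m=(a_{ij})_{0\le i,j\le n}$ of~\cite{HLZ16} is given by
\[
 a_{ij}=\bigl|\{M: k(z,M)=j\}\bigr|\qquad\text{for any $z$ with $|z|=i$}.
\]
We do not need a closed formula for these entries. Finally, define
\[
 T_j(D)=\sum_{(z,M):\,k(z,M)=j}D(z,M),
 \qquad
 P_j(t)=t^j(1+t^2)^{n-j}(1+t)^{m-2n}.
\]

\begin{lemma}\label{lem:enum}
If $D$ is invariant, then $\displaystyle\sum_z H_D(z)\,t^{|z|}=\sum_{j=0}^n 2^{\,j+n-m}\,T_j(D)\,P_j(t)$.
\end{lemma}

\begin{proof}
Fix $M$, and let $U$ be the union of a uniformly random set of blocks of $M$. The bijection $z\mapsto z\oplus U$ preserves $D(\cdot,M)$, so
\[
 \sum_z D(z,M)\,t^{|z|}=\sum_z D(z,M)\,\E_U\bigl[t^{|z\oplus U|}\bigr].
\]
The expectation factors over the blocks. A split pair contributes $t$, any other pair $(1+t^2)/2$, and a singleton $(1+t)/2$. It thus equals $2^{j+n-m}P_j(t)$ with $j=k(z,M)$. Now sum over $M$.
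\end{proof}

\begin{theorem}[{\cite[Theorem~7]{HLZ16}}]\label{thm:char}
Let $F:\{0,1\}^J\to\mathbb{R}_{\ge0}$ be symmetric. For a pinning $G$ of $F$ of arity $m$, write $H(z)=G(z)G(\bar z)$ as $[h_0,\dots,h_m]$ and put $\bh=(h_0,\dots,h_{\lfloor m/2\rfloor})$. Then $F$ is windable if and only if $\bA_m\bxi=\bh$ has a solution $\bxi\ge0$ for every pinning $G$.
\end{theorem}

\begin{proof}
Group the pairs $(x,y)$ in Definition~\ref{def:wind} by the set $K=K(x,y)$ and by their common values outside $K$. These data specify a pinning $G$, and no condition in the definition involves two different groups. Within a group, $(x,y)$ is determined by $z=x|_K$, and $F(x)F(y)=H(z)$. Hence $F$ is windable if and only if every such $H$ has a 2-decomposition.

For $\bxi\in\mathbb{R}^{n+1}$ let $D_{\bxi}(z,M)=\xi_{k(z,M)}$. Flipping a block does not change $k$, so $D_{\bxi}$ is invariant. The function $H_{D_{\bxi}}$ is symmetric and takes the value $(\bA_m\bxi)_i$ at weights $i$ and $m-i$, for $0\le i\le n$. Since $h_i=h_{m-i}$, we have $H_{D_{\bxi}}=H$ exactly when $\bA_m\bxi=\bh$. So a nonnegative solution gives a 2-decomposition.

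Conversely, let $D$ be a 2-decomposition of $H$, and let $\xi_j\ge0$ be the average of $D$ over the nonempty set $\{(z,M):k(z,M)=j\}$. Then $T_j(D_{\bxi})=T_j(D)$ for all $j$. By Lemma~\ref{lem:enum}, the symmetric functions $H_{D_{\bxi}}$ and $H$ have the same weight enumerator $\sum_i\binom mi h_it^i$. They are therefore equal, and $\bA_m\bxi=\bh$.
\end{proof}

\noindent\textbf{Remark:} Lemma~\ref{lem:enum} also gives a quick check of the unwindable example in~\cite{HLZ16}. If $G$ is the constraint ``at least $3$'' of arity $11$, the enumerator of $H$ is
\[
 \sum_{i=3}^{8}\binom{11}{i}t^i=165P_3+165P_4-33P_5 .
\]
The $P_j$ are linearly independent, so the negative coefficient rules out a 2-decomposition. The rest of the paper does not use windability, and it applies to this constraint too.

\section{Counting with Soft Constraints}

Write $r_v(k)=f_v(k+1)/f_v(k)$. For $R\ge1$, an instance is \emph{$R$-soft} if every $r_v$ is nonincreasing and all the numbers $r_v(k)$ and $\lambda_e$ lie in $[1/R,R]$. All instances in this section are $R$-soft.

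\begin{theorem}\label{thm:soft}
An $\eps$-approximation of $Z(\Lambda)$ can be computed for every $R$-soft instance $\Lambda$ in time polynomial in the input size, $R$ and $1/\eps$.
\end{theorem}

We use two operations, both of which preserve $R$-softness. The \emph{shift} $\Lambda+v$ replaces $f_v(k)$ by $f_v(k+1)$. Two instances are \emph{adjacent} if one of them is a shift of the other. We have
\begin{equation}\label{eq:tilt}
 \mu_{\Lambda+v}(\sigma)=\mu_\Lambda(\sigma)\,\frac{r_v(d_v(\sigma))}{\E_\Lambda\, r_v(d_v)},
\end{equation}
so the distributions of adjacent instances agree pointwise up to a factor $R^2$.

Next, once an edge $e=uv$ has been chosen, let $\Lambda^0$ be $\Lambda$ with $e$ deleted, and let $\Lambda^1=\Lambda^0+u+v$. Then $\mu_{\Lambda^a}$ is the distribution of the other edges under $\mu_\Lambda$, given $\sigma_e=a$.

For $\phi:\{0,1\}^E\to\mathbb{R}$, let $\phi^a$ be the function of the other edges obtained by setting $\sigma_e=a$. Define
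\[
 |\nabla\phi|(\sigma)=\sum_{e'\in E}\bigl|\phi(\sigma)-\phi(\sigma\oplus\{e'\})\bigr| .
\]
Separating the term $e'=e$ gives
\begin{equation}\label{eq:split}
 |\nabla\phi|=|\nabla\phi^a|+|\phi^1-\phi^0|\qquad\text{on the set }\{\sigma_e=a\}.
\end{equation}

The first lemma says that adjacency survives the exposure of a well-chosen edge.

\begin{lemma}[Chen and Gu~\cite{CG24}]\label{lem:couple}
Let $\Lambda$ and $\Gamma$ be adjacent, with $\mu_\Lambda\ne\mu_\Gamma$. There are an edge $e$ and a coupling $(a,a')$ of the values of $\sigma_e$ under $\mu_\Lambda$ and $\mu_\Gamma$ such that $\Lambda^a$ and $\Gamma^{a'}$ are always adjacent.
\end{lemma}

\begin{proof}
By symmetry assume $\Gamma=\Lambda+v$. The vertex $v$ is not isolated, because the distributions differ. If $X,X'$ are independent copies of $d_v$ under $\mu_\Lambda$, then $(X-X')(r_v(X)-r_v(X'))\le0$. Taking expectations gives $\E[Xr_v(X)]\le\E[X]\,\E[r_v(X)]$, which by~\eqref{eq:tilt} means $\E_\Gamma d_v\le\E_\Lambda d_v$. So some edge $e=uv$ has $\E_\Gamma\sigma_e\le\E_\Lambda\sigma_e$, and we can couple its values so that $a\ge a'$.

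If $a=a'$, then $\Gamma^{a'}=\Lambda^a+v$. If $(a,a')=(1,0)$, then $\Lambda^1=\Lambda^0+u+v=\Gamma^0+u$.
\end{proof}

The key lemma follows. Its hypothesis is symmetric, so it applies whichever of the two instances is the shifted one.

\begin{lemma}\label{lem:key}
If $\Lambda$ and $\Gamma$ are adjacent, then $|\E_\Lambda\phi-\E_\Gamma\phi|\le R^2\,\E_\Lambda|\nabla\phi|$ for every $\phi$.
\end{lemma}

\begin{proof}
We use induction on $N$. There is nothing to prove if $\mu_\Lambda=\mu_\Gamma$, and this covers $N=0$. Otherwise, consider any edge $e$, any $a,a'\in\{0,1\}$, and any instance $\Theta$ adjacent to $\Lambda^a$. Then
\begin{align}
 \bigl|\E_{\Lambda^a}\phi^a-\E_\Theta\phi^{a'}\bigr|
 &\le \bigl|\E_{\Lambda^a}\phi^a-\E_\Theta\phi^{a}\bigr|+\E_\Theta|\phi^1-\phi^0| \notag\\
 &\le R^2\,\E_{\Lambda^a}|\nabla\phi^a|+R^2\,\E_{\Lambda^a}|\phi^1-\phi^0| \notag\\
 &= R^2\,\E_\Lambda\bigl[\,|\nabla\phi|\bigm|\sigma_e=a\bigr]. \label{eq:step}
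\end{align}
The second line uses the induction hypothesis for the first term and $\mu_\Theta\le R^2\mu_{\Lambda^a}$ for the second. The last line is~\eqref{eq:split}.

Now take $e$ and $(a,a')$ from Lemma~\ref{lem:couple}, put $\Theta=\Gamma^{a'}$, and average~\eqref{eq:step} over the coupling. The means of $\E_{\Lambda^a}\phi^a$ and $\E_{\Gamma^{a'}}\phi^{a'}$ are $\E_\Lambda\phi$ and $\E_\Gamma\phi$. The mean of the right side is $R^2\E_\Lambda|\nabla\phi|$.
\end{proof}

With the lemma proved, \eqref{eq:step} holds for all instances. Using it once more gives a Poincar\'e inequality.

\begin{lemma}\label{lem:poincare}
For every $\phi$ we have $\Var_\Lambda\phi\le NR^4\,\E_\Lambda|\nabla\phi|^2$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Choose any edge $e=uv$. The instance $\Theta=\Lambda^0+u$ is adjacent to both $\Lambda^0$ and $\Lambda^1$. Put $c=\E_\Theta\phi^0$. By~\eqref{eq:step} and Jensen's inequality,
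\[
 \Var_\Lambda\bigl(\E_\Lambda[\phi\mid\sigma_e]\bigr)
 \le\E_\Lambda\bigl(\E_\Lambda[\phi\mid\sigma_e]-c\bigr)^2
 \le R^4\,\E_\Lambda|\nabla\phi|^2 .
\]
The induction hypothesis for $\Lambda^0$ and $\Lambda^1$, together with~\eqref{eq:split}, gives
\[
 \E_\Lambda\bigl(\Var_\Lambda[\phi\mid\sigma_e]\bigr)\le(N-1)R^4\,\E_\Lambda|\nabla\phi|^2 .
\]
The two left sides add up to $\Var_\Lambda\phi$.
\end{proof}

What remains is the usual passage from a Poincar\'e inequality to sampling, and from sampling to counting~\cite{JVV86}.

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
Assume $N\ge1$. Flipping one edge changes $w_\Lambda$ by a factor between $R^{-3}$ and $R^3$. In particular $\min_\sigma\mu_\Lambda(\sigma)\ge(2R^3)^{-N}$. Consider the Metropolis chain that picks a uniformly random edge $e$ and flips it with probability $\frac12\min\{1,w_\Lambda(\sigma\oplus\{e\})/w_\Lambda(\sigma)\}$. It is lazy and reversible, and each flip has transition probability at least $1/(2NR^3)$. By Cauchy--Schwarz and Lemma~\ref{lem:poincare},
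\[
 \mathcal{E}(\phi)\ \ge\ \frac{\E_\Lambda\sum_e\bigl(\phi(\sigma)-\phi(\sigma\oplus\{e\})\bigr)^2}{4NR^3}
 \ \ge\ \frac{\E_\Lambda|\nabla\phi|^2}{4N^2R^3}
 \ \ge\ \frac{\Var_\Lambda\phi}{4N^3R^7}.
\]
So we can sample within distance $\eta$ of $\mu_\Lambda$ in a number of steps polynomial in $N$, $R$ and $\ln(1/\eta)$.

List the edges as $e_1,\dots,e_N$, and let $\Lambda_i$ be $\Lambda$ with $e_1,\dots,e_i$ deleted. Then
\[
 Z(\Lambda)=\frac{\prod_v f_v(0)}{q_1\cdots q_N},\qquad\text{where}\quad
 q_i=\frac{Z(\Lambda_i)}{Z(\Lambda_{i-1})}=\mu_{\Lambda_{i-1}}(\sigma_{e_i}=0)\ge\frac1{2R^3}.
\]
Put $\eta=\eps/(8NR^3)$. Estimate each $q_i$ from $O(\eta^{-2}\ln(2N))$ independent samples, each within distance $\eta/2$ of $\mu_{\Lambda_{i-1}}$. By Hoeffding's inequality and a union bound, with probability at least $3/4$ all estimates have additive error at most $\eta$. Each then has relative error at most $\eps/(4N)$, so their product is within a factor $e^{\eps}$ of $q_1\cdots q_N$.
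\end{proof}

\section{Counting $b$-Matchings and $b$-Edge-Covers}

Let $b=(b_v)_{v\in V}$ be nonnegative integers, given as part of the input. A set of edges $\sigma$ is a \emph{$b$-matching} if $d_v(\sigma)\le b_v$ for all $v$, and a \emph{$b$-edge-cover} if $d_v(\sigma)\ge b_v$ for all $v$. Given edge weights $\omega_e\ge0$, the weight of a set of edges is the product of the weights of its members.

\begin{theorem}\label{thm:match}
An $\eps$-approximation of the total weight $Y$ of all $b$-matchings can be computed in time polynomial in the input size, $1/\eps$ and $W=\max\{1,\max_e\omega_e\}$.
\end{theorem}

\begin{proof}
Assume $N\ge1$. Let $R=\lceil4NW/\eps\rceil$, and define an instance $\Lambda$ by
\[
 \lambda_e=\max\{\omega_e,1/R\},\qquad f_v(k)=R^{-\max\{0,\,k-b_v\}}.
\]
Here $r_v(k)=1$ for $k<b_v$ and $r_v(k)=1/R$ for $k\ge b_v$, so $\Lambda$ is $R$-soft. The value of $w_\Lambda$ on a $b$-matching is at least its true weight, so $Y\le Z(\Lambda)$.

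Call $\sigma$ \emph{bad} if it contains an edge $e$ that has $\omega_e<1/R$ or has an endpoint $v$ with $d_v(\sigma)>b_v$. In either case $w_\Lambda(\sigma)\le(W/R)\,w_\Lambda(\sigma\oplus\{e\})$. Choose one such edge for each bad $\sigma$ and remove it. Each set arises in this way at most $N$ times, so the bad sets contribute at most $(NW/R)Z(\Lambda)$ to $Z(\Lambda)$. Every other set is a $b$-matching on which $w_\Lambda$ equals the true weight. Hence
\[
 e^{-\eps/2}Z(\Lambda)\le(1-\eps/4)\,Z(\Lambda)\le Y\le Z(\Lambda).
\]
Now apply Theorem~\ref{thm:soft} with accuracy $\eps/2$.
\end{proof}

\begin{theorem}\label{thm:cover}
An $\eps$-approximation of the total weight of all $b$-edge-covers can be computed in time polynomial in the input size, $1/\eps$ and the largest reciprocal of a nonzero edge weight.
\end{theorem}

\begin{proof}
Delete the edges of weight zero. If some vertex now has $\deg(v)<b_v$, the answer is $0$. Otherwise, complementation is a bijection from the $b$-edge-covers to the $b'$-matchings, where $b'_v=\deg(v)-b_v$. The weight of a cover is $\prod_{e\in E}\omega_e$ times the weight of its complement under the weights $1/\omega_e$. Apply Theorem~\ref{thm:match}.
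\end{proof}

\noindent\textbf{Remark:} Unit weights give an FPRAS for counting $b$-matchings and $b$-edge-covers for every $b$, which includes the cases $b\le7$ and $b\le2$ of~\cite{HLZ16}. The weighted theorems there assume that $\max_e\omega_e$ is a constant for matchings, and that $\min_e\omega_e$ is a positive constant for covers. Theorems~\ref{thm:match} and~\ref{thm:cover} contain these as well.

\end{document}
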